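\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\FC}{\mathfrak FC_b^\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Dirichlet forms for the subcritical sine-Gordon model]
{Dirichlet forms for stochastic quantization of the subcritical sine-Gordon model:
a sharp threshold and the universality of white noise}
\author{Claude}
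\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sine-Gordon field on the two-dimensional torus for every charge $a^2<8\pi$ and every coupling, together with its stochastic quantization equations driven by $(1-\Delta)^{-\gamma/2}\xi$, where $\xi$ is space-time white noise and $0\le\gamma<1$. The associated gradient form is closable if and only if $a^2<4\pi(2-\gamma)$. In that case the ultraviolet cutoff dynamics converge to the diffusion of its closure. Otherwise they freeze. For $a^2>4\pi(2-\gamma)$ we find the exact time scale on which they move, and prove that on this scale they converge to the dynamics with $\gamma=0$. The regularization of the noise thus disappears in the limit.
\end{abstract}
\maketitle

\section{Introduction}

A Euclidean quantum field is a probability measure on a space of distributions, and stochastic quantization \cite{PW} asks for a Markov process having this measure as its equilibrium. Let $\mu_0$ be the massive Gaussian free field on $\T=(\R/2\pi\mathbb Z)^2$. For the \emph{sine-Gordon field}, formally
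\[
\mu(d\phi)\propto\exp\Big(-\lambda\int_{\T}\wick{\cos a\phi(x)}\,dx\Big)\mu_0(d\phi),
\]
the standard candidates solve the \emph{stochastic quantization equations} (SQEs)
\begin{equation}\label{SQE}
\partial_tX=-\tfrac12(1-\Delta)^{1-\gamma}X+\tfrac{\lambda a}2(1-\Delta)^{-\gamma}\wick{\sin aX}+(1-\Delta)^{-\gamma/2}\xi .
\end{equation}
The choice $\gamma=0$ is that of Parisi and Wu. The parameter $\gamma>0$ was introduced by Jona-Lasinio and Mitter \cite{JM} to make the noise and the drift less singular. In the approach of Albeverio and R\"ockner \cite{AR}, the process is obtained by closing the form
\begin{equation}\label{form}
\cE^\gamma(F)=\frac12\int\|DF\|_{H^{-\gamma}}^2\,d\mu
\end{equation}
on cylinder functions. Two questions are basic: whether the form is closable, and whether its values on cylinder functions determine the dynamics.

Much is known when the field has square integrable logarithmic derivatives. For $P(\phi)_2$, strong uniqueness with $\gamma>0$ goes back to \cite{LR}, and restricted Markov uniqueness with $\gamma=0$ to \cite{RZZ}. For $\phi^4_2$ with $\gamma=0$, $L^p$-uniqueness was proved on the torus in \cite{DD} and recently on the plane in \cite{Nag}. For the sine-Gordon field, Albeverio, Kawabi, Mihalache and R\"ockner \cite{AKMR} proved closability for $a^2<4\pi$, and $L^p$-uniqueness for $a^2<4\pi\gamma$ and $1\le p<\frac12(1+4\pi\gamma/a^2)$. Their paper is our starting point.

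The sine-Gordon model is, however, renormalizable for all $a^2<8\pi$; see \cite{NRS,DH,BRV}. Past $4\pi$ it becomes singular with respect to $\mu_0$ (see \cite{GM} for $a^2<6\pi$), and the integration by parts formula behind the above results is lost. The same obstacle occurs for $\phi^4_3$ \cite{ALZ}, where a Dirichlet form with $\gamma=0$ was later obtained from the solution of the SPDE \cite{ZZ}. For \eqref{SQE} with $\gamma=0$, regularity structures give local solutions for $a^2<8\pi$ \cite{HS,CHS} and global ones for $a^2<6\pi$ \cite{BC}. We know of no result on the form \eqref{form}, or on the regularized equations, for $a^2\ge4\pi$.

Our purpose is to treat the whole range $a^2<8\pi$. For $0\le\gamma<1$ we prove the following.
\begin{enumerate}
\item If $a^2<4\pi(2-\gamma)$, then $\cE^\gamma$ is closable and the cutoff versions of \eqref{SQE} converge to the diffusion of its closure. For $\gamma=0$ this covers every subcritical charge.
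\item If $a^2\ge4\pi(2-\gamma)$, then $\cE^\gamma$ is not closable and the cutoff dynamics freeze.
\item If $a^2>4\pi(2-\gamma)$, then the cutoff dynamics, accelerated by an explicit diverging factor, converge to the diffusion of $\cE^0$.
\end{enumerate}
So regularizing the noise shrinks the range of charges for which the dynamics exists. Beyond that range the Parisi--Wu dynamics reappears, whichever $\gamma$ one started from.

The threshold has a simple heuristic explanation. Put $\sigma=1-a^2/8\pi$. Displacing the field by a smooth function $h$ shifts the phase of the cosine, and the modes of wavelength $\sqrt s$ must then move by about $s^\sigma h$ to stay in equilibrium. The squared $H^\gamma$-norm of this motion is about $s^{2\sigma-\gamma}\|h\|_{L^2}^2$. The sum over dyadic $s$ converges exactly when $\gamma<2\sigma$. When $\gamma>2\sigma$ it is dominated by the cutoff scale and is a large multiple of $\|h\|^2_{L^2}$, which is the metric of white noise.

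The proofs use the Polchinski flow as presented in \cite{BB,BBD}, and the transport map of Kim and Milman \cite{KM}. Shenfeld \cite{Sh} applied this map to the sine-Gordon field, using the Hessian bounds of \cite{BB} for $a^2<6\pi$. Radu \cite{Ra} recently obtained a log-Sobolev inequality in the subcritical regime from scale-by-scale Hessian estimates on the lattice. Our bound \eqref{hess} is a continuum counterpart of such estimates, and we claim no priority for it. We prove it in full because we also need its leading term and a decorrelation estimate. The different behaviour of charged and neutral terms is the classical mechanism of \cite{DH}, and the logarithmic shift in Lemma \ref{damp} is in the spirit of \cite{MS}. For (2) and (3) we use correctors and divergence-free fluxes, as in homogenization theory \cite{JKO}. Convergence of gradient forms with varying measures has been studied under other hypotheses in \cite{ASZ,GW}.

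Section 2 contains the setting and the statements. In Section 3 we estimate the effective potential and construct the transport map. The main results are proved in Section 4, and two elementary lemmas are left to the appendix. We write $x\lesssim y$ for $x\le Cy$. The constant may depend on fixed parameters, but never on the cutoff, the scales or the field.

\section{Framework and results}

Let $H=L^2(\T)$, with inner product $(\cdot,\cdot)$, Hermitian on complex functions, and norm $\|\cdot\|$. Let $\{e_k\}$ be its real trigonometric basis. We put
\[
\Omega=1-\Delta,\qquad \|f\|_{H^s}=\|\Omega^{s/2}f\|,\qquad S_t=e^{-t\Omega/2}.
\]
Fix $0<a<\sqrt{8\pi}$ and $\lambda\in\R\setminus\{0\}$, and set
\[
\sigma=1-\frac{a^2}{8\pi},\qquad\text{so that}\qquad a^2<4\pi(2-\gamma)\iff\gamma<2\sigma .
\]
The state space is $E=H^{-\delta}$ with a fixed $\delta\in(0,\sigma)$. The free field $\mu_0$ is the centred Gaussian measure on $E$ with covariance $\Omega^{-1}$ relative to $H$. For a smoothing Fourier multiplier $A$ we write
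$\wick{e^{iaA\phi}}=\exp\big(iaA\phi+\frac{a^2}2\E^{\mu_0}[A\phi(0)^2]\big)$. Let
\[
z_t=\lambda\exp\Big(\frac{a^2}2\E^{\mu_0}[S_t\phi(0)^2]\Big),\qquad |z_t|\asymp(t\wedge1)^{\sigma-1}.
\]
For small $\e>0$, the sine-Gordon measure with cutoff at length $\sqrt\e$ is
\[
\mu^\e(d\phi)\propto\exp\Big(-z_\e\int_{\T}\cos(aS_\e\phi)\,dx\Big)\mu_0(d\phi).
\]

\begin{pr}\label{transport}
The measures $\mu^\e$ are tight on $E$ as $\e\to0$. Suppose that $\mu^\e\to\mu$ weakly along a sequence. Then there are $C^1$-diffeomorphisms $T^\e,T$ of $E$, whose derivatives are bounded together with their inverses, such that $\mu^\e=T^\e_*\mu_0$, $\mu=T_*\mu_0$, and $T^\e\to T$ pointwise along the sequence.
\end{pr}

From now on $\mu$ is any such limit, and $\e\to0$ refers to any sequence along which $\mu^\e\to\mu$. For $a^2<4\pi$ and $\lambda=1$, $\mu$ is the measure of \cite{AKMR}.

Let $\FC$ consist of the functions $f(\langle\phi,e_{k_1}\rangle,\dots,\langle\phi,e_{k_n}\rangle)$ with $f\in C_b^\infty(\R^n)$, and let $D$ be the $H$-gradient. For $0\le\gamma\le1$ define $\cE^\gamma$ on $\FC$ by \eqref{form}. With $\mu_0$ or $\mu^\e$ in place of $\mu$ the form is closable. We write $\mathbb D^\gamma$ for the domain of the closure in the first case, and $\cE^\gamma_\e$ for the closure in the second. The latter is the Dirichlet form of the cutoff SQE
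\begin{equation}\label{SQEe}
\partial_tX=-\tfrac12\Omega^{1-\gamma}X+\tfrac a2z_\e\,\Omega^{-\gamma}S_\e\sin(aS_\e X)+\Omega^{-\gamma/2}\xi ,
\end{equation}
whose nonlinearity is bounded and Lipschitz. Let $X^{\gamma,\e}$ be its stationary solution with law $\mu^\e$.

Closed forms are set equal to $+\infty$ outside their domains. Given constants $c_\e>0$ and a closed form $\mathcal G$ on $L^2(\mu)$, we write $c_\e\cE^\gamma_\e\to\mathcal G$ if the following two conditions hold in $L^2(\mu_0)$.
\begin{itemize}
\item[(M1)] If $F_\e\circ T^\e\to F\circ T$ weakly, then $\liminf c_\e\cE^\gamma_\e(F_\e)\ge\mathcal G(F)$.
\item[(M2)] For each $F$ there are $F_\e$ with $F_\e\circ T^\e\to F\circ T$ strongly and $\limsup c_\e\cE^\gamma_\e(F_\e)\le\mathcal G(F)$.
\end{itemize}
By Mosco's theorem \cite{Mo}, this is equivalent to strong convergence of the semigroups transported to $L^2(\mu_0)$. Since $T^\e\to T$ pointwise, it implies that the finite dimensional distributions of $(X^{\gamma,\e}_{c_\e t})_{t\ge0}$ converge to those of the stationary Markov process of $\mathcal G$.

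\begin{tm}\label{main1}
Let $0\le\gamma\le1$ and $a^2<4\pi(2-\gamma)$. Then $(\cE^\gamma,\FC)$ is closable in $L^2(\mu)$. Its closure, again denoted by $\cE^\gamma$, has domain $\{F:F\circ T\in\mathbb D^\gamma\}$, and $\cE^\gamma_\e\to\cE^\gamma$.
\end{tm}

In particular, the limit of \eqref{SQEe} is determined by $\mu$ and $\gamma$ alone, and $\FC$ is a core for its Dirichlet form.

\begin{co}\label{diff}
Under the same assumptions, $\cE^\gamma$ is associated with a conservative $\mu$-symmetric diffusion $X^\gamma$ on $E$. The martingale part in its Fukushima decomposition is $\Omega^{-\gamma/2}W$, with $W$ a cylindrical Brownian motion on $H$.
\end{co}

\begin{tm}\label{main2}
Let $a^2>4\pi$.
\begin{enumerate}
\item If $0<\gamma\le1$ and $a^2\ge4\pi(2-\gamma)$, then every $F\in L^2(\mu)$ is the limit of functions $F_n\in\FC$ with $\cE^\gamma(F_n)\to0$. Hence $\cE^\gamma$ is not closable, and $\cE^\gamma_\e\to0$.
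\item If $a^2<4\pi(2-\gamma)$, then the domain of the generator of $\cE^\gamma$ contains no nonconstant element of $\FC$.
\end{enumerate}
\end{tm}

By (2), strong uniqueness on $\FC$ has no meaning for $a^2>4\pi$. The core property in Theorem \ref{main1} takes its place.

To state the last result, for a function $\varrho$ on $[0,\infty)$ with $\varrho(0)=1$ put
\begin{equation}\label{G}
G[\varrho](y)=\int_{\R^2}\big(\varrho(|p|^2)\cos(p\cdot y)-1\big)\frac{e^{-|p|^2}}{|p|^2}\frac{dp}{(2\pi)^2},\qquad y\in\R^2 .
\end{equation}
For $0<\gamma<1$ and $0\le\theta\le1$ let
\[
\omega_\theta(u)=\frac u{(\theta+u)^\gamma},\qquad
\kappa_\theta(r)=\frac12\int_{\R^2}e^{a^2G[e^{-r\omega_\theta}](y)}dy,\qquad
\kappa=\int_0^\infty\kappa_0(r)\,dr .
\]
By Lemma \ref{kernel}, $0<\kappa<\infty$ when $a^2>4\pi(2-\gamma)$.

\begin{tm}\label{main3}
Let $0<\gamma<1$ and $4\pi(2-\gamma)<a^2<8\pi$. Put
\[
c_\e=a^2\kappa\,z_\e^2\,\e^{2-\gamma}\asymp\e^{-(\gamma-2\sigma)} .
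\]
Then $c_\e\cE^\gamma_\e\to\cE^0$. In particular $(X^{\gamma,\e}_{c_\e t})_{t\ge0}$ converges in finite dimensional distributions to the stationary diffusion $X^0$, which is driven by space-time white noise.
\end{tm}

\begin{re}
Theorems \ref{main1} and \ref{main2} decide closability for all $\gamma\in[0,1]$ and $a^2<8\pi$, except at the single point $(\gamma,a^2)=(1,4\pi)$. We do not determine the time scale when $a^2=4\pi(2-\gamma)$ or $\gamma=1$. We also do not discuss uniqueness of the limit point $\mu$, nor compare $X^0$ pathwise with the solutions of \cite{CHS}, which come from a different approximation.
\end{re}

\section{Preliminaries}

\subsection{A review of the Polchinski flow}
We suppress $\e$ when no confusion can arise. Put $\Gamma_{s,t}=\int_s^tS_r^2dr$, and let $\zeta_{s,t}$ be a centred Gaussian field with this covariance. For $\psi\in C^1(\T)$ and $t\ge s\ge\e$ define
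\begin{gather*}
V_\e(\psi)=z_\e\int\cos a\psi\,dx,\qquad V_t(\psi)=-\log\E\,e^{-V_\e(\psi+\zeta_{\e,t})},\\
P_{s,t}O(\psi)=e^{V_t(\psi)}\E\big[(Oe^{-V_s})(\psi+\zeta_{s,t})\big].
\end{gather*}
A function of $\psi$ is called \emph{periodic} if it is invariant under $\psi\mapsto\psi+2\pi/a$. The function $V_t$ is periodic, even and translation invariant. It is smooth with bounded derivatives, the bounds depending on $\e$. Primes denote derivatives in the field, so $V_t'(0)=0$. Linear functionals are identified with distributions, and bilinear forms with operators.

The $P_{s,t}$ are the transition operators of the process
\[
\Phi_r=\psi-\int_r^tS_u^2V_u'(\Phi_u)\,du+\int_r^tS_u\,dW_u ,
\]
which starts from $\psi$ at $r=t$ and runs with decreasing $r$. Indeed, with $\mathcal L_tO=\frac12{\rm Tr}(S_t^2O'')-(S_tV_t',S_tO')$, one has $\partial_tP_{s,t}O=\mathcal L_tP_{s,t}O$ and $\partial_tV_t'=\mathcal L_tV_t'$. Differentiating these equations and using It\^o's formula gives the standard identities
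\begin{align}
V_t''(\psi)&=\E V_s''(\Phi_s)-\int_s^t\E\,(V_r''S_r^2V_r'')(\Phi_r)\,dr,\label{P1}\\
\Phi_s&=\psi-\Gamma_{s,t}V_t'(\psi)+\int_s^t\big(1-\Gamma_{s,r}V_r''(\Phi_r)\big)S_r\,dW_r,\label{P2}\\
(P_{s,t}O)'(\psi)&=\E O'(\Phi_s)-\int_s^t\E\,\big(V_r''S_r^2(P_{s,r}O)'\big)(\Phi_r)\,dr,\label{P3}\\
{\rm Var}\,O(\Phi_s)&=\int_s^t\E\|S_r(P_{s,r}O)'(\Phi_r)\|^2dr ,\label{P4}
\end{align}
for smooth $O$ with bounded derivatives. See \cite{BBD} for these computations in finite dimensions. They apply unchanged here, since $S_r$ is smoothing for $r\ge\e$.

\subsection{Local norms and a change of scale}
Fix $\eta\in(0,\sigma/4]$ and $\mathsf p=2+40/\eta$. For $0<t\le1$ put
\[
\|h\|_{(t)}=\|h\|_\infty+\sqrt t\,\|\nabla h\|_\infty,\qquad w_t(x,y)=(1+|x-y|/\sqrt t)^{-\mathsf p}.
\]
A \emph{$t$-bump at $x$} is a $C^1$ function supported in the ball $B(x,\sqrt t)$ with $\|h\|_{(t)}\le1$. For a symmetric bilinear form $B$ and a linear functional $\Lambda$, let $[B]_t$ and $[\Lambda]_{t,x}$ be the best constants in
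\[
|B[f,h]|\le[B]_t\,w_t(x,y),\qquad|\Lambda[h]|\le[\Lambda]_{t,x}\,w_t(x,y),
\]
where $f$ and $h$ are $t$-bumps at $x$ and $y$. In the first inequality both points vary, and in the second only $y$. Multiplication by a bounded function $m$ satisfies $[m]_t\lesssim t\|m\|_\infty$.

Let $\{\chi_i\}$ be a partition of unity by bounded multiples of $t$-bumps, centred on a grid $\{x_i\}$ of mesh comparable to $\sqrt t$. In this subsection $t'=L^2t\le1$ with $L\ge1$. Splitting $t'$-bumps by this partition gives
\begin{equation}\label{crude}
[B]_{t'}\lesssim L^2[B]_t,\qquad[\Lambda]_{t',x}\lesssim[\Lambda]_{t,x}.
\end{equation}
For bumps with $|x-y|\ge4\sqrt{t'}$, both factors improve to $L^{4-\mathsf p}$.

The kernel $S_r(y,\cdot)$ is $r^{-1}$ times a sum of $r$-bumps whose coefficients have Gaussian decay away from $y$. Hence, for $r\le1$,
\begin{equation}\label{smooth}
\begin{gathered}
|S_r\Lambda(y)|\lesssim r^{-1}[\Lambda]_{r,x}w_r(x,y),\qquad \|S_rBh\|_\infty\lesssim r^{-1}[B]_r\|h\|_{(r)},\\
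[BS_r^2B]_r\lesssim r^{-1}[B]_r^2,\qquad[BS_r^2\Lambda]_{r,x}\lesssim r^{-1}[B]_r[\Lambda]_{r,x},\\
\|S_{r/2}BS_{r/2}\|_{H\to H}\lesssim r^{-1}[B]_r .
\end{gathered}
\end{equation}
Here we used $\int w_r(x,\cdot)w_r(\cdot,y)\lesssim rw_r(x,y)$ and Schur's test.

The next lemma shows that only constant test functions produce the factor $L^2$ in \eqref{crude}. A lattice identity of the same kind is used in \cite[Lemma 3.5]{Ra}.

\begin{lm}\label{contract}
If $|B[f,1]|\le K$ for all $t$-bumps $f$, then $[B]_{t'}\lesssim[B]_t+L^2K$. If $K=0$, then also $|B[S_tf,S_tf]|\lesssim[B]_t\|\nabla f\|^2$ for $f\in H^1$.
\end{lm}

\begin{proof}
Let $B_{ij}$ be the value of $B$ on the tensor
\[
\chi_i(x)\chi_j(y)(f(x)-f(y))(h(x)-h(y)).
\]
By symmetry, $B[f,h]=B[fh,1]-\frac12\sum_{i,j}B_{ij}$. Put $d=2+|x_i-x_j|/\sqrt t$. Subtract $f(x_i)$ from $f$ and $h(x_i)$ from $h$, and expand the tensor into four products. This gives
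\[
|B_{ij}|\lesssim[B]_t\,d^{2-\mathsf p}\,t\sup_{B(x_i,d\sqrt t)}|\nabla f|\sup_{B(x_i,d\sqrt t)}|\nabla h|.
\]
Let $f,h$ be $t'$-bumps. We may assume that their centres are within $4\sqrt{t'}$ of each other. Then $|B_{ij}|\lesssim[B]_td^{2-\mathsf p}L^{-2}$. Moreover $B_{ij}=0$ unless $i$ or $j$ is one of the $O(L^2)$ indices for which $\chi_i$ meets the support of $f$. Since $|B[fh,1]|\lesssim L^2K$, the first claim follows.

For the second, replace both functions by $S_tf$ and use the heat kernel bound $t\sum_i\sup_{B(x_i,d\sqrt t)}|\nabla S_tf|^2\lesssim d^2\|\nabla f\|^2$.
\end{proof}

In the constant direction we gain from periodicity.

\begin{lm}\label{damp}
Suppose $t\ge\e$ and $\sup_\psi[V_t''(\psi)]_t\lesssim L^{-5}$. For each $x$ there is a smooth function $\ell$ with
\begin{equation}\label{ell}
\|\ell\|_{(t)}\lesssim1,\qquad|\Lambda[1-\ell]|\lesssim L^{-20}[\Lambda]_{t,x}\quad\text{for every }\Lambda,
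\end{equation}
and with the following property. Let $\Lambda(\psi)$ be a measurable family of linear functionals such that, for all $\psi$,
\[
[\Lambda(\psi)]_{t,x}\le K_1,\qquad\Big|\int_0^{2\pi/a}\Lambda(\psi+\xi\ell)[\ell]\,d\xi\Big|\le K_2 .
\]
Then, for the process started from any point at scale $t'$,
\[
|\E\Lambda(\Phi_t)[1]|\lesssim L^{2\sigma-2+\eta}K_1+K_2 .
\]
If $\Lambda=O'$ with $O$ periodic, one can take $K_2\lesssim L^{-20}K_1$.
\end{lm}

\begin{proof}
For bounded $L$ take $\ell=1$. For large $L$ put $b=(1-\eta/2)\log L$ and
\[
\ell_0(y)=\min\big\{1,\,b^{-1}\log_+(\sqrt{t'}/|y-x|)\big\},\qquad\ell=e^{t\Delta/2}\ell_0 .
\]
We have $\ell_0=1$ on $B(x,L^{\eta/2}\sqrt t)$. This gives \eqref{ell}, because $(L^{\eta/2})^{2-\mathsf p}=L^{-20}$.

Let $v=(\ell,\Gamma_{t,t'}^{-1}\ell)^{-1}$. From
\[
\Gamma_{t,t'}^{-1}\le e^{t\Omega}\big(\Omega+(t'-t)^{-1}\big),\qquad\|\nabla\ell_0\|^2=2\pi/b,\qquad\|\ell_0\|^2\lesssim t'/b^2,
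\]
and $tb\lesssim1$, we get $v\ge b/2\pi-C$. Hence $e^{-a^2v/2}\lesssim L^{2\sigma-2+\eta}$. Also $v\lesssim\log L$, since $\ell(x)^2v\le\Gamma_{t,t'}(x,x)$.

Write $\zeta_{t,t'}=\zeta^\perp+\xi\ell$, where $\xi\sim N(0,v)$ is independent of $\zeta^\perp$. The law of $\Phi_t$ is that of $\psi+\zeta_{t,t'}$ weighted by $e^{-V_t}$. Under it, given $\zeta^\perp$, the variable $\xi$ has density proportional to $e^{-\xi^2/2v-U(\xi)}$, where
\[
|U''|=|V_t''[\ell,\ell]|\lesssim L^2\cdot L^{-5}.
\]
Expand the exponent at its maximum $\xi_0$. It follows that this conditional law is within $O(vL^{-3})=O(L^{-2})$ of $N(\xi_0,v)$ in total variation. Now apply Lemma \ref{gauss} to $\xi\mapsto\Lambda(\psi+\zeta^\perp+\xi\ell)[\ell]$, and use \eqref{ell} to replace $\ell$ by $1$.

If $\Lambda=O'$, the integral defining $K_2$ equals $O(\psi+2\pi\ell/a)-O(\psi+2\pi/a)$, and \eqref{ell} gives the last assertion.
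\end{proof}

\subsection{Estimates on the effective potential}

\begin{pr}\label{effective}
Uniformly in small $\e$ and in $\psi$,
\begin{align}
[V_t''(\psi)]_{t\wedge1}&\lesssim(t\wedge1)^\sigma,&&t\ge\e,\label{hess}\\
[V_t''(\psi)+a^2z_t\cos a\psi]_t&\lesssim t^{6\sigma/5}(1+\|\psi\|_{(t)}),&&\e\le t\le1.\label{lead}
\end{align}
\end{pr}

\begin{proof}
For large fields the phase of the leading term need not be close to $a\psi$, so we keep track of it. Call a scale $t$ \emph{good} if there is a map $\Psi_t:C^1(\T)\to C(\T)$ with $\Psi_t(0)=0$ such that, with $\cR_t(\psi)=V_t''(\psi)+a^2z_t\cos a\Psi_t(\psi)$,
\begin{equation}\label{good}
\|\Psi_t(\psi+h)-\Psi_t(\psi)-h\|_\infty\le t^{\sigma/2}\|h\|_{(t)},\qquad[\cR_t(\psi)]_t\le t^{5\sigma/4}
\end{equation}
for all $\psi,h$. The scale $\e$ is good, with $\Psi_\e(\psi)=\psi$. Let $\tau>0$ be a small constant independent of $\e$, let $t\le\tau$ be good, and let
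\[
t'=L^2t,\qquad1\le L\le L_t:=t^{-\sigma/40}.
\]

\emph{Step 1: the quadratic term.} Put $N_r=\sup_\psi[V_r''(\psi)]_r$, so that $N_t\lesssim t^\sigma$. By \eqref{P1}, \eqref{crude} and \eqref{smooth},
\[
N_r\lesssim\frac rt\,t^\sigma+\int_t^r\frac ruN_u^2\,\frac{du}u .
\]
Since $N_r$ is locally bounded and $L^2t^\sigma$ is small, comparison with the corresponding ordinary differential equation gives $N_r\lesssim(r/t)t^\sigma$ on $[t,t']$. The integral in \eqref{P1} over $[t,t']$ therefore has $[\,\cdot\,]_{t'}$-norm $\lesssim L^4t^{2\sigma}$.

\emph{Step 2: the leading term.} Define $\Psi_{t'}(\psi)=\Psi_t(\psi-\Gamma_{t,t'}V'_{t'}(\psi))$. For $j\le2$ and $t\le r\le t'$, the kernel $t^{j/2}\nabla_y^j\Gamma_{t,r}(y,\cdot)$ is a sum of $r$-bumps with coefficients of total size $\lesssim\sqrt{r/t}$. Hence $\|\Gamma_{t,t'}V_{t'}''h\|_{(t)}\lesssim L^3t^\sigma\|h\|_{(t')}$, and
\begin{equation}\label{phase}
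\|\Psi_{t'}(\psi+h)-\Psi_{t'}(\psi)-h\|_\infty\le2t^{\sigma/2}\|h\|_{(t')}.
\end{equation}
By \eqref{P2}, $\Phi_t=\psi-\Gamma_{t,t'}V_{t'}'(\psi)+\zeta+\tilde\zeta$, where $\zeta=\int_t^{t'}S_r\,dW_r$ is Gaussian with covariance $\Gamma_{t,t'}$. The same kernel bound and \eqref{smooth} show that the martingales $t^{j/2}\nabla^j\tilde\zeta(y)$, $j\le2$, have quadratic variation $\lesssim L^6t^{2\sigma}$. We apply the Burkholder inequality and the Sobolev inequality
\begin{equation}\label{sob}
\|h\|_{(t)}\lesssim t^{-1/q}\sum_{j\le2}t^{j/2}\|\nabla^jh\|_{L^q}
\end{equation}
with $q$ large. This gives $\E|\tilde\zeta(y)|\lesssim L^3t^\sigma$ and $\E\|\zeta+\tilde\zeta\|_{(t)}\lesssim L_t$. Since $z_t\E e^{ia\zeta(y)}=z_{t'}$, \eqref{good} yields
\[
\big\|z_t\E\cos a\Psi_t(\Phi_t)-z_{t'}\cos a\Psi_{t'}(\psi)\big\|_\infty\lesssim|z_t|\,t^{\sigma/2}L_t .
\]
Together with Step 1, this proves
\begin{equation}\label{step}
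[\cR_{t'}(\psi)-\E\cR_t(\Phi_t)]_{t'}\lesssim L_t^3t^{3\sigma/2}+L_t^4t^{2\sigma}\lesssim t^{5\sigma/4}.
\end{equation}

\emph{Step 3: the remainder.} Take $L=L_t$, so that $L^{-20}=t^{\sigma/2}$. Let $f$ be a $t$-bump at $x$. We apply Lemma \ref{damp} to $\Lambda(\psi)=\cR_t(\psi)[f,\cdot]$, with $K_1=t^{5\sigma/4}$.

We claim that $K_2\lesssim t^{3\sigma/2}$. The part $V_t''[f,\cdot]$ is the derivative of the periodic function $V_t'[f]$, so it contributes $\lesssim L^{-20}t^\sigma$. On the support of $f$, \eqref{good} and \eqref{ell} give $\Psi_t(\psi+\xi\ell)=\Psi_t(\psi)+\xi+O(t^{\sigma/2})$ for $0\le\xi\le2\pi/a$. The cosine has mean zero over a period, so it contributes $\lesssim t|z_t|t^{\sigma/2}$. This proves the claim.

Lemma \ref{contract} for $B=\E\cR_t(\Phi_t)$ and \eqref{step} now give
\[
[\cR_{t'}]_{t'}\lesssim L^{2\sigma+\eta}t^{5\sigma/4}+L^2t^{3\sigma/2}\lesssim L^{-\sigma/4}(t')^{5\sigma/4}.
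\]
With \eqref{phase}, this shows that $L_t^2t$ is good if $\tau$ is small.

By induction, every $t'\in[\e,\tau]$ has the form $L^2t$ with $t$ good and $L\le L_t$. For such $t'$, \eqref{crude} and \eqref{step} give $[\cR_{t'}]_{t'}\lesssim L_t^2t^{5\sigma/4}=t^{6\sigma/5}$. Together with \eqref{phase} and $\Psi_{t'}(0)=0$, this proves \eqref{hess} and \eqref{lead} up to scale $\tau$.

\emph{Step 4: large scales.} It remains to bound $[V_t'']_1$ uniformly in $t>\tau$. Let $\bar V$ be the average of $V_\tau(\cdot+c)$ over $c\in[0,2\pi/a]$. The function $c\mapsto V_\tau(\psi+c)$ is periodic with bounded second derivative, so $V_\tau-\bar V$ is uniformly bounded. Also $\bar V''[\cdot,1]=0$. For $h=S_\tau f$ and $\tau$ small, Lemma \ref{contract} gives
\[
|\bar V''[h,h]|\le C\tau^\sigma\|\nabla f\|^2\le\tfrac12(h,\Gamma_{\tau,t}^{-1}h).
\]
By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma, the law of $\Phi_\tau$ given $\Phi_t$ satisfies ${\rm Var}\,O\lesssim\E\|S_\tau O'\|^2$, uniformly in $t$ and $\Phi_t$. The bound now follows from \eqref{smooth} and
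\[
V_t''[f,f]=\E V_\tau''(\Phi_\tau)[f,f]-{\rm Var}\,V_\tau'(\Phi_\tau)[f].\qedhere
\]
\end{proof}

\subsection{The transport map}
Let $\dv$ be the divergence relative to $\mu_0$, defined by $\int(Du,v)\,d\mu_0=-\int u\dv v\,d\mu_0$. Let $\cO_s$ be the Ornstein--Uhlenbeck semigroup with generator $\frac12\dv D$. By Mehler's formula,
\[
\mu^\e_t:=\mu^\e\cO_{t-\e}\propto e^{-V_t(S_t\phi)}\mu_0(d\phi),\qquad t\ge\e .
\]
Its density $\rho_t$ solves the continuity equation
\[
\partial_t\rho_t=-\dv(\rho_tb_t),\qquad b_t(\phi)=\tfrac12S_tV_t'(S_t\phi).
\]
We set $b_t=0$ for $t<\e$. Then $b_t(0)=0$, and \eqref{hess} and \eqref{smooth} give
\begin{equation}\label{bprime}
\|b_t'(\phi)\|_{H^{-\alpha}\to H^{\beta}}\lesssim t^{\sigma-1-(\alpha+\beta)/2}e^{-t/4},\qquad\alpha,\beta\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{transport}]
Following \cite{KM,Sh}, solve
\[
T_t^\e(\phi)=\phi-\int_t^\infty b_s(T_s^\e(\phi))\,ds,\qquad t\ge0,
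\]
and put $T^\e=T^\e_0=T^\e_\e$. By \eqref{bprime}, the Lipschitz constant of $b_s:E\to H$ has an integrable majorant independent of $\e$. So the $T_t^\e$ are uniformly bi-Lipschitz $C^1$-diffeomorphisms of $E$ fixing $0$. The continuity equation and $\rho_t\to1$ as $t\to\infty$ give $(T_t^\e)_*\mu_0=\mu_t^\e$ for $t\ge\e$. The same bounds hold in $H^{-\delta/2}$. Hence the $\mu^\e$ are tight on $E$ and have uniform Gaussian tails.

Suppose $\mu^\e\to\mu$. We have $\rho_t(\phi)=\int M_{t-\e}(\phi,\phi')\mu^\e(d\phi')$, where
\[
M_s(\phi,\phi')=C_s\exp\big(-\tfrac12\langle\phi,Q_s\phi\rangle-\tfrac12\langle\phi',Q_s\phi'\rangle+\langle\phi,Q_sS_s^{-1}\phi'\rangle\big)
\]
is the Mehler kernel and $Q_s=\Omega S_s^2(1-S_s^2)^{-1}$. Both $Q_s$ and $Q_sS_s^{-1}$ are smoothing. For fixed $t>0$, the tail bound shows that $\rho_t$ and its derivatives converge and are locally bounded uniformly in $\e$. The limit of $\rho_t$ is positive. Thus $b_t$ and $b_t'$ converge uniformly on compact sets, with values in $H^\beta$ and in the operators from $E$ to $H^\beta$, for every $\beta$.

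Let $T_t$ be the flow of the limiting vector field and $T=T_0$. By Gronwall's lemma and dominated convergence, $T^\e_t(\phi)\to T_t(\phi)$ uniformly in $t$. In particular $T_*\mu_0=\mu$.
\end{proof}

We record three further properties. Write $Y_t^\e(\phi)=T_t^\e(\phi)-\phi$ and $J_t^\e=(T_t^\e)'$. Write also $J^\e=(T^\e)'$, $Y(\phi)=T(\phi)-\phi$ and $J=T'$. Then
\begin{equation}\label{J}
J^\e_t=1-\int_t^\infty b_s'(T^\e_s)J^\e_s\,ds .
\end{equation}
The same Gronwall argument, with \eqref{bprime}, gives the first two.
\begin{itemize}
\item[(T1)] For $0\le\gamma<2\sigma$, the operators $J_t^\e$, $J$ and their inverses are uniformly bounded on $H^\gamma$. For fixed $\e$, $J^\e$ and its inverse are bounded on every $H^\gamma$.
\item[(T2)] As $t,\e\to0$, for every $\phi$, $Y^\e_t\to Y$ in $H$, and $J^\e_t\to J$ in the operator norm of $H^\gamma$ for $0\le\gamma<2\sigma$.
\item[(T3)] Let $\psi_s=S_sT_s^\e(\phi)$ and $0\le\gamma\le1$. As $s\to0$, uniformly in $\e\le s$, the following are $o(|z_s|)$ in $L^2(\mu_0)$:
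\[
\big\|b_s(T^\e_s)+\tfrac a2z_sS_s\sin a\psi_s\big\|_\infty,\qquad
s^{\gamma/2}\big\|b_s'(T^\e_s)+\tfrac{a^2}2z_sS_s\cos(a\psi_s)S_s\big\|_{H\to H^\gamma}.
\]
\end{itemize}
To prove (T3), note that \eqref{smooth}, \eqref{hess} and $V_s'(0)=0$ give
\[
\|b_s(T_s^\e)\|_\infty\lesssim s^{\sigma-1}e^{-s/4}\big(\|S_s\phi\|_{(s\wedge1)}+\|Y^\e_s\|_\infty\big).
\]
By \eqref{sob}, all $L^q(\mu_0)$-norms of $\|S_s\phi\|_{(s)}$ are $O(s^{-\sigma/100})$. By Gronwall's lemma, $\sup_s\|Y_s^\e\|_\infty$ has uniformly bounded moments. So $\|\psi_s\|_{(s)}$ is also $O(s^{-\sigma/100})$ in every $L^q(\mu_0)$. By \eqref{lead}, integrated from $0$ to $\psi_s$ for the first quantity, both quantities are $\lesssim|z_s|s^{\sigma/5}(1+\|\psi_s\|_{(s)})^2$. This proves (T3).

\subsection{Decorrelation of periodic observables}

\begin{pr}\label{decor}
Let $a^2\ge4\pi$ and $\e\le s\le\tau$. Let $O_x$, $x\in\T$, be smooth periodic functions with bounded derivatives and $\sup_{x,\psi}[O_x'(\psi)]_{s,x}\le1$. Put $\bar O(x)=O_x(S_s\phi)-\E^{\mu_s^\e}O_x(S_s\phi)$. Then
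\[
\E^{\mu^\e_s}|S_u\bar O(y)|^2\lesssim(s/u)^{1-2\eta}e^{-u/2},\qquad u\ge s,\ y\in\T .
\]
\end{pr}

\begin{proof}
Put $n_t=\sup_{x,\psi}[(P_{s,t}O_x)'(\psi)]_{t,x}$, and let $t'=L^2t\le\tau$ with $L\le L_t$. By \eqref{P3}, \eqref{crude}, \eqref{smooth}, \eqref{hess} and Gronwall's lemma, $n_r\lesssim n_t$ on $[t,t']$. The integral in \eqref{P3} over $[t,t']$ thus contributes $\lesssim(t')^\sigma n_t\le L^{-1}n_t$ to $n_{t'}$.

For the other term let $\Lambda=(P_{s,t}O_x)'$, and let $h$ be a $t'$-bump. Distant bumps gain the factor $L^{4-\mathsf p}$. For a bump within $4\sqrt{t'}$ of $x$, write
\[
\Lambda[h]=h(x)\Lambda[1]+\Lambda[h-h(x)].
\]
The last term is $O(L^{-1}n_t)$. Since $P_{s,t}O_x$ is periodic and $2\sigma\le1$, Lemma \ref{damp} gives $|\E\Lambda(\Phi_t)[1]|\lesssim L^{\eta-1}n_t$. Hence $n_{t'}\le CL^{\eta-1}n_t$. For $L=L_t$ and $\tau$ small we have $C\le L^\eta$, and iteration gives
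\[
n_r\lesssim(s/r)^{1/2-\eta},\qquad s\le r\le\tau .
\]

Let $u\le1$ and $F=\int S_u(y,x)O_x\,dx$. By \eqref{smooth} and Young's inequality, $\|S_r(P_{s,r}F)'\|^2\lesssim n_r^2/\max(r,u)$. Give $\Phi_\tau$ the law of $S_\tau\phi$ under $\mu^\e_\tau$. Then $\Phi_s$ has the law of $S_s\phi$ under $\mu_s^\e$. Moreover $\E\|\Phi_\tau\|_{(\tau)}^2\lesssim1$, because $T_\tau^\e$ is uniformly Lipschitz. By \eqref{P4},
\[
{\rm Var}\,F(\Phi_s)\lesssim\int_s^\tau\frac{(s/r)^{1-2\eta}}{\max(r,u)}\,dr+n_\tau^2\lesssim(s/u)^{1-2\eta}.
\]
For $u>1$, use that $S_{u-1}$ has a positive kernel of mass $e^{-(u-1)/2}$.
\end{proof}

\section{Proof of main results}

Let $C_b^1(E)$ be the space of bounded $C^1$ functions with bounded derivative. Such a function and its gradient can be approximated by elements of $\FC$, in $L^2$ of any probability measure on $E$: compose with a Fourier projection and mollify.

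We also use the following standard fact. The infimum of $\limsup c_\e\cE_\e^\gamma(F_\e)$, over sequences converging strongly to $F$ as in (M2), is attained and is lower semicontinuous in $F$. Both statements follow from a diagonal argument. It therefore suffices to prove (M2) on a core, and up to an arbitrarily small error.

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem \ref{main1}]
Composition with $T$ maps $C_b^1(E)$ onto itself, and for $u=F\circ T$,
\[
\cE^\gamma(F)=\frac12\int\|(J^*)^{-1}Du\|_{H^{-\gamma}}^2\,d\mu_0 .
\]
By (T1), the right-hand side is comparable to the Gaussian form. So it is closed on $\mathbb D^\gamma$, with core $C_b^1(E)$. This proves closability and identifies the domain.

Call $v=\sum_iG_ie_{k_i}$, a finite sum with $G_i\in\FC$, a cylinder vector field. For every $u=F\circ T\in L^2(\mu_0)$,
\begin{equation}\label{dual}
\cE^\gamma(F)=\sup_v\Big\{-\int u\dv v\,d\mu_0-\frac12\int\|Jv\|_{H^\gamma}^2d\mu_0\Big\}.
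\end{equation}
Indeed, if the supremum is finite, then $u$ has a weak gradient in $L^2(\mu_0;H^{-\gamma})$, and its Hermite expansion shows that $u\in\mathbb D^\gamma$. For $u\in\mathbb D^\gamma$, the formula follows from the density of cylinder vector fields in $L^2(\mu_0;H^\gamma)$.

The same formula holds for $\cE_\e^\gamma$ with $T^\e$ and $J^\e$. Then (M1) follows from (T1) and (T2). For (M2), take $F_\e=F\in\FC$ and use $\mu^\e\to\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
The Gaussian form on $\mathbb D^\gamma$ is local and quasi-regular on $E$, since it belongs to an Ornstein--Uhlenbeck process with continuous paths in $E$. Both properties pass to the comparable gradient form above, and to its image under the homeomorphism $T$. The diffusion exists by \cite[Chapters IV, V]{MR}, and it is conservative because $\cE^\gamma(1)=0$. The coordinates $\langle\cdot,e_k\rangle$ lie in the domain, and their martingale parts have brackets $t(e_k,\Omega^{-\gamma}e_l)$. L\'evy's theorem completes the proof.
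\end{proof}

\subsection{Averaging at a small scale}
From now on $2\sigma\le\gamma<1$, so that $a^2>4\pi$. We take $\eta<(1-\gamma)/2$, and then $\sigma+\eta<1/2$. The limit $t\to0$ refers to an arbitrary sequence of pairs $\e\le t$, with $\e$ in our fixed sequence.

Fix $0<\theta\le1$ and $R>0$. At the end we let $\theta\to0$ and then $R\to\infty$. Write $\omega=\omega_\theta$ and $\varrho_r=e^{-r\omega}$. For a symbol $\varrho(u)=e^{-r\omega(u)-su}$ with $r,s\ge0$, the same letter denotes the operator $\varrho(-t\Delta)$. By Lemma \ref{kernel}, it averages over distances of order $\sqrt t$. Put
\[
\sE_\varrho=\frac\lambda{z_t}\,\wick{e^{ia\varrho S_t\phi}},\qquad|\sE_\varrho|\le1 .
\]

\begin{lm}\label{lln}
Let $q_t\to q$ and $\tilde q_t\to\tilde q$ be random elements of $L^2(\T;\mathbb C)$ converging in $\mu_0$-probability. Let $M(|p|^2)$ be a Schwartz function on $\R^2$, with inverse Fourier transform $\check M$. Then, in $\mu_0$-probability as $t\to0$,
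\begin{align*}
\big(M(-t\Delta)(q_t\sE_\varrho),\,\tilde q_t\sE_{\tilde\varrho}\big)&\to(q,\tilde q)\int_{\R^2}\check M\,e^{a^2G[\varrho\tilde\varrho]}\,dy,\\
\big(M(-t\Delta)(q_t\sE_\varrho),\,\overline{\tilde q_t\sE_{\tilde\varrho}}\big)&\to0 .
\end{align*}
For fixed bounded nonrandom $q,\tilde q$, the same limits hold under $\mu_t^\e$.
\end{lm}

\begin{proof}
We have $M(-t\Delta)f=\int\check M(y)f(\cdot+\sqrt ty)\,dy$. Translations are continuous in $L^2$, and the $\sE_\varrho$ are bounded. So it suffices to show, for fixed $y$, that
\[
\sE_\varrho(\cdot+\sqrt ty)\overline{\sE_{\tilde\varrho}}\to e^{a^2G[\varrho\tilde\varrho](y)},\qquad\sE_\varrho(\cdot+\sqrt ty)\sE_{\tilde\varrho}\to0,
\]
in the sense that each Fourier coefficient converges in $L^2(\mu_0)$.

The first product has mean $e^{a^2G_t}$, where $G_t$ is a Riemann sum converging to $G[\varrho\tilde\varrho](y)$. Its phase is a stationary Gaussian field of bounded variance, whose covariance has Fourier coefficients $O(te^{-t|k|^2})$. This covariance tends to $0$ in $L^2(\T)$. Hence the Fourier coefficients of the product have vanishing variance.

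Let $\Sigma$ be the phase of the second product. For $x\ne x'$, Fatou's lemma gives ${\rm Var}(\Sigma(x)-\Sigma(x'))\to\infty$. Thus $\E e^{i\Sigma(x)-i\Sigma(x')}\to0$, which proves the second limit.

Finally, replacing $\phi$ by $T_t^\e(\phi)$ multiplies $\sE_\varrho$ by $e^{ia\varrho S_tY_t^\e}$. By (T2) this factor tends to $e^{iaY}$ in $L^2(\T)$, and it can be absorbed into $q_t$ and $\tilde q_t$.
\end{proof}

Define
\[
Z_t(q)=\Rea\int_0^R\varrho_rS_t\big(q\,\sE_{\varrho_r}\big)\,dr,\qquad\mathfrak b=\int_0^R\kappa_\theta(r)\,dr .
\]
Let $M$ be smooth, and bounded with all its derivatives. By Lemma \ref{lln},
\begin{equation}\label{ZZ}
\big(Z_t(q),M(-t\Delta)Z_t(\tilde q)\big)\to\mathcal Q(M)\Rea(q,\tilde q),
\end{equation}
where
\[
\mathcal Q(M)=\frac12\int_0^R\!\!\int_0^R\!\!\int_{\R^2}K^M_{r+r'}\,e^{a^2G[\varrho_{r+r'}]}\,dy\,dr\,dr'
\]
and $K_r^M$ is the inverse Fourier transform of $(M\varrho_r)(|p|^2)e^{-|p|^2}$.

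By Lemma \ref{kernel}, $e^{a^2G[\varrho_r]}$ is bounded in $L^1(\R^2)$ uniformly in $r$ and $\theta$. So $\mathcal Q(M)=\int M(|p|^2)\mathfrak s(p)\,dp$, with $|\mathfrak s(p)|\le C_Re^{-|p|^2}$ uniformly in $\theta$. This formula also defines $\mathcal Q(u^{-\gamma})$. For $M(u)=(\theta+u)^{-\gamma}$ we have $K_r^M=-\partial_rG[\varrho_r]$, and therefore
\begin{equation}\label{Q}
a^2\mathcal Q\big((\theta+u)^{-\gamma}\big)=\int_0^R\big(\kappa_\theta(r)-\kappa_\theta(r+R)\big)\,dr\le\mathfrak b .
\end{equation}
By dominated convergence, as $\theta\to0$ with $R$ fixed,
\begin{equation}\label{theta}
\mathfrak b\to\int_0^R\kappa_0(r)\,dr,\qquad\mathcal Q(u^{-\gamma})-\mathcal Q\big((\theta+u)^{-\gamma}\big)\to0 .
\end{equation}

\subsection{Correctors and failure of closability}
We now perturb the coordinate $\langle\phi,e_k\rangle$ slightly, so that its gradient moves to frequencies of order $t^{-1/2}$.

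\begin{lm}\label{corr}
For every $k$ and small $t$ there is a function $U_t^k$, with $U_t^k-\langle\cdot,e_k\rangle\in C_b^1(E)$, such that as $t\to0$:
\begin{enumerate}
\item $U_t^k-\langle\cdot,e_k\rangle\to0$ and $(DU_t^k,e_l)\to0$ in $L^2(\mu_t^\e)$, for every $l$;
\item $z_t^2t^{2-\gamma}(DU_t^k,DU_t^l)_{H^{-\gamma}}\to\mathcal Q(u^{-\gamma})\,\mathfrak b^{-2}\,\delta_{kl}$ in $L^1(\mu_t^\e)$.
\end{enumerate}
\end{lm}

\begin{proof}
In this proof $\E$ is expectation under $\mu_t^\e$.

\emph{Step 1: the mean.} By symmetry, $\E\,\sE_{\varrho_r}(x)$ is real and independent of $x$. We claim that, boundedly in $r\le R$,
\begin{equation}\label{mean}
\frac{\E\,\sE_{\varrho_r}(x)}{tz_t}\to-\kappa_\theta(r).
\end{equation}
For $s\ge t$ let $A_s=(\lambda/z_t)\wick{e^{ia\varrho_rS_s\phi(x)}}$. Then $|A_s|\le z_s/z_t$ and $\partial_sA_s=\frac12\dv DA_s$. Integration by parts against the density $e^{-V_t(S_t\phi)}$ gives
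\begin{equation}\label{ibp}
\E\,\sE_{\varrho_r}(x)=\frac\lambda{z_t}-ia\int_t^\infty\E\big[A_s\,(\varrho_rS_sb_t)(x)\big]\,ds .
\end{equation}
The first term is $O(t^{1-\sigma})=o(t|z_t|)$, since $\sigma<1/2$. As a function of $S_t\phi$, the quantity $b_t(x)/z_t$ is odd and periodic. Its derivative has bounded $[\,\cdot\,]_{t,x}$-norm, by \eqref{hess}. By Proposition \ref{decor}, the integrand in \eqref{ibp} is
\[
\lesssim|z_t|\,(t/s)^{3/2-\sigma-\eta},
\]
and the exponent exceeds $1$. We may thus put $s=jt$ and pass to the limit for fixed real $j\ge1$.

Let $\varrho^{(j)}(u)=\varrho_r(u)e^{-(j-1)u/2}$. Then $A_s-\sE_{\varrho^{(j)}}(x)\to0$ in probability, since the two multipliers differ by the factor $e^{-(j-1)t/2}$. By (T3), we may replace $b_t$ by $-\frac a2z_tS_t\sin aS_t\phi$. We average over $x$ and apply Lemma \ref{lln}. The integrand in \eqref{ibp}, including the factor $-ia$ and divided by $z_t$, converges to
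\[
-\frac{a^2}4\int K^{(j)}e^{a^2G[\varrho^{(j)}]}\,dy=\frac12\,\partial_j\int e^{a^2G[\varrho^{(j)}]}\,dy .
\]
Here $K^{(j)}=-2\partial_jG[\varrho^{(j)}]$ is the inverse Fourier transform of $\varrho^{(j)}(|p|^2)e^{-|p|^2}$. The last integral tends to $0$ as $j\to\infty$, by Lemma \ref{kernel}. Integration over $j\ge1$ proves \eqref{mean}.

\emph{Step 2: the corrector.} By \eqref{mean}, $\E Z_t(e_k)=-m_t^ke_k$ with $m_t^k/(tz_t)\to\mathfrak b>0$. Put
\[
U_t^k=\langle\phi,e_k\rangle+\frac1{am_t^k}\Ima\int_0^R\!\!\int_{\T}e_k\,\sE_{\varrho_r}\,dx\,dr .
\]
Then
\[
DU_t^k=\bar Z^k/m_t^k,\qquad\bar Z^k=Z_t(e_k)-\E Z_t(e_k).
\]
The quantities $\Ima\sE_{\varrho_r}(x)$ and $Z_t(e_k)(x)$ are bounded periodic functions of $S_t\phi$, and the first has mean zero. Their derivatives have bounded $[\,\cdot\,]_{t,x}$-norms, because the kernels $\varrho_r$ have moments of all orders. Proposition \ref{decor} with $u=1$ shows that both quantities in (1) have $L^2$-norm $O(t^{1/2-\eta-\sigma})$. This proves (1).

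For (2), write
\[
t^{-\gamma}(\bar Z^k,\bar Z^l)_{H^{-\gamma}}=\frac1{\Gamma(\gamma)}\int_0^\infty j^{\gamma-1}\big(S_{jt}\bar Z^k,S_{jt}\bar Z^l\big)\,dj .
\]
For fixed $j$, the inner product is bounded and tends to $\mathcal Q(e^{-ju})\delta_{kl}$ in probability, by \eqref{ZZ} and $m_t^k\to0$. By Proposition \ref{decor}, its $L^1$-norm is $\lesssim\min(1,j^{2\eta-1})$. Since $\gamma+2\eta<1$, dominated convergence gives (2).
\end{proof}

For $F=f(\langle\phi,e_{k_1}\rangle,\dots,\langle\phi,e_{k_n}\rangle)\in\FC$ with distinct $k_i$, define
\begin{equation}\label{Ft}
F_t=f(U_t^{k_1},\dots,U_t^{k_n})\in C_b^1(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The forms decrease with $\gamma$, and $2\sigma<1$. So we may assume $2\sigma\le\gamma<1$. By density we may take $F\in\FC$.

Lemma \ref{corr} holds along arbitrary sequences of pairs $\e\le t$. For fixed $t$ it concerns only integrals of bounded continuous functions. We may therefore let $\e\to0$ first, and its conclusions hold with $\mu\cO_t$ in place of $\mu_t^\e$.

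Put $\tilde F_t=\cO_tF_t\in C_b^1(E)$, so that $D\tilde F_t=S_t\cO_tDF_t$. By Jensen's inequality and Lemma \ref{corr},
\begin{equation}\label{null}
\tilde F_t\to F\quad\text{and}\quad(D\tilde F_t,e_l)\to0\quad\text{in }L^2(\mu)\text{ for every }l .
\end{equation}
In the same way, $\int\|D\tilde F_t\|_{H^{-\gamma}}^2d\mu\lesssim t^{\gamma-2\sigma}\le1$. Hence $D\tilde F_t\to0$ weakly in $L^2(\mu;H^{-\gamma})$. By Mazur's lemma, suitable convex combinations converge to $F$ with energy tending to zero. They can be approximated by cylinder functions, which proves the first assertion.

The form $\cE^\gamma$ is not identically zero, so it is not closable. Since $\cE_\e^\gamma(F_n)\to\cE^\gamma(F_n)$ for each $n$, (M2) holds with $\mathcal G=0$. Condition (M1) is trivial.

(2) Construct $\tilde F_t$ as above, using any auxiliary exponent in $[2\sigma,1)$. Suppose that $F\in\FC$ lies in the domain of the generator $\mathcal L$ of $\cE^\gamma$. Since $DF$ involves finitely many $e_l$, \eqref{null} gives
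\[
\cE^\gamma(F)=-\int F\mathcal LF\,d\mu=-\lim_{t\to0}\int\tilde F_t\,\mathcal LF\,d\mu=\lim_{t\to0}\cE^\gamma(F,\tilde F_t)=0 .
\]
As $\mu=T_*\mu_0$ has full support, $F$ is constant.
\end{proof}

\subsection{Beyond the threshold}

\begin{proof}[Proof of Theorem \ref{main3}]
Now $2\sigma<\gamma<1$, and we take $t=\e$.

\emph{Step 1: proof of (M2).} For $F\in\FC$ use the functions \eqref{Ft}. By Lemma \ref{corr}, $F_\e\circ T^\e\to F\circ T$ in $L^2(\mu_0)$, and
\[
c_\e\cE_\e^\gamma(F_\e)\to a^2\kappa\,\mathcal Q(u^{-\gamma})\,\mathfrak b^{-2}\,\cE^0(F).
\]
By \eqref{Q} and \eqref{theta}, the upper limit of the prefactor, as $\theta\to0$ and then $R\to\infty$, is at most $1$. Since $\FC$ is a core for $\cE^0$, (M2) follows.

\emph{Step 2: the transported vector field.} We prove (M1) by duality. Put $\vartheta=|z_\e|\e^{1-\gamma/2}$. Then $\vartheta\to\infty$ and $c_\e=a^2\kappa\vartheta^2$. For $q\in L^2(\T;\mathbb C)$ and $\varrho\in\{1,\varrho_R\}$, let
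\[
I_\e(q,\varrho)=\frac{a^2\lambda}2\Rea\int_\e^\infty\varrho S_s\big(q\,\wick{e^{ia\varrho S_s\phi}}\big)\,ds .
\]
Substituting $s=j\e$, we get
\[
\|I_\e(q,\varrho)\|_{H^\gamma}\le C\vartheta\|q\|\int_1^\infty j^{\sigma-1-\gamma/2}\,\nu_\e(j)\,dj ,
\]
where $\nu_\e(j)=|\wick{e^{ia\varrho S_s\phi}}|/|\wick{e^{iaS_s\phi}}|\le1$ is nonrandom, and $C$ does not depend on $\theta$ or $R$. The power of $j$ is integrable because $\gamma>2\sigma$. For $\varrho=\varrho_R$,
\[
\lim_{\e\to0}\nu_\e(j)=\exp\Big(-\frac{a^2}2\int\big(1-e^{-2R\omega(|p|^2)}\big)\frac{e^{-j|p|^2}}{|p|^2}\frac{dp}{(2\pi)^2}\Big).
\]
This tends to $0$ as $R\to\infty$, uniformly in $\theta\le1$. Hence there are constants $\epsilon_R\to0$, independent of $\theta$, such that
\begin{equation}\label{I}
\|I_\e(q,1)\|_{H^\gamma}\le C\vartheta\|q\|,\qquad\|I_\e(q,\varrho_R)\|_{H^\gamma}\le(\epsilon_R+o(1))\,\vartheta\|q\| .
\end{equation}

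Let $v$ be a cylinder vector field, and put $q=e^{iaY}Jv$. We claim that
\begin{equation}\label{Jv}
J^\e v=I_\e(q,1)+o(\vartheta)\qquad\text{in }L^2(\mu_0;H^\gamma).
\end{equation}
Use \eqref{J} and put $s=j\e$. By \eqref{bprime} and (T1), the integrands on both sides are dominated by $C\vartheta j^{\sigma-1-\gamma/2}$. For fixed $j$, (T3) allows us to replace $-b_s'(T^\e_s)J^\e_sv$ by
\[
\frac{a^2\lambda}2\Rea S_s\big(e^{iaS_sY^\e_s}(S_sJ^\e_sv)\,\wick{e^{iaS_s\phi}}\big).
\]
By (T2), $e^{iaS_sY^\e_s}S_sJ^\e_sv\to q$ boundedly in $L^2(\T)$. This proves \eqref{Jv}.

\emph{Step 3: a divergence-free correction.} The field $I_\e(q,1)$ has the right order of magnitude. To get the right constant, we replace it by a field with the same divergence and smaller norm. Let $m=\omega(-\e\Delta)\Omega^{-1}$, and for nonrandom $q_0\in L^2(\T;\mathbb C)$ put
\[
w_\e(q_0)=a^2z_\e\,mZ_\e(q_0)+I_\e(q_0,\varrho_R)-I_\e(q_0,1).
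\]
We show that $\dv w_\e(q_0)=0$. Let $\mathsf F(A)=\lambda\Ima\int q_0\,\wick{e^{iaA\phi}}\,dx$. Direct differentiation gives, for any bounded Fourier multiplier $n\ge0$,
\[
D\mathsf F(A)=a\lambda\Rea A\big(q_0\,\wick{e^{iaA\phi}}\big),\qquad\dv\big(nD\mathsf F(A)\big)=\partial_r\mathsf F(e^{-rn\Omega}A)\big|_{r=0}.
\]
Taking $n=m$ and $n=\frac12$, we obtain
\begin{align*}
\dv\big(a^2z_\e mZ_\e(q_0)\big)&=a\big(\mathsf F(\varrho_RS_\e)-\mathsf F(S_\e)\big),\\
\dv I_\e(q_0,\varrho)&=a\big(\mathsf F(0)-\mathsf F(\varrho S_\e)\big).
\end{align*}
The three divergences in $w_\e(q_0)$ therefore cancel.

Moreover $\|w_\e(q_0)\|\to0$, boundedly, for every $\phi$. Indeed, the first term is $O(\e|z_\e|)$, since $m\le\e\theta^{-\gamma}$. In the difference of the other two terms, the integrands are $O(s^{\sigma-1}e^{-s/4})$ in $H$, and their difference tends to zero for fixed $s$.

Approximate $q=e^{iaY}Jv$ in $L^2(\mu_0;L^2(\T;\mathbb C))$ by a finite sum $\tilde q=\sum_iG_iq_i$, with $G_i\in\FC$ and $q_i$ nonrandom. Put $w_\e=\sum_iG_iw_\e(q_i)$. Then
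\[
\dv w_\e=\sum_i(DG_i,w_\e(q_i))\to0\qquad\text{in }L^2(\mu_0).
\]
By \eqref{J} and \eqref{bprime}, $\|(J^\e-1)w_\e\|_{H^\gamma}\lesssim\vartheta\|w_\e\|$. With \eqref{Jv}, this gives
\begin{equation}\label{flux}
J^\e(v+w_\e)=a^2z_\e mZ_\e(\tilde q)+I_\e(\tilde q,\varrho_R)+I_\e(q-\tilde q,1)+o(\vartheta)
\end{equation}
in $L^2(\mu_0;H^\gamma)$.

\emph{Step 4: proof of (M1).} For $\e\le\theta$ we have $\Omega^\gamma m^2\le\e^{2-\gamma}(\theta-\e\Delta)^{-\gamma}$. By \eqref{ZZ} and \eqref{Q},
\[
\limsup_{\e\to0}\frac1{c_\e}\int\|a^2z_\e mZ_\e(\tilde q)\|_{H^\gamma}^2\,d\mu_0\le\frac{\mathfrak b}\kappa\int\|\tilde q\|^2d\mu_0 .
\]
Write $\|\cdot\|_2$ for the norm of $L^2(\mu_0;L^2(\T;\mathbb C))$. By \eqref{flux} and \eqref{I},
\[
\limsup_{\e\to0}\frac1{c_\e}\int\|J^\e(v+w_\e)\|_{H^\gamma}^2d\mu_0\le N^2,\qquad
N=\big(\sqrt{\mathfrak b/\kappa}+C\epsilon_R\big)\|\tilde q\|_2+C\|q-\tilde q\|_2 .
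\]
Let $u_\e=F_\e\circ T^\e$ converge weakly to $u=F\circ T$. We may assume that $F_\e$ has finite energy. The field $v+w_\e$ is bounded and smooth with bounded derivatives, with values in every $H^\beta$. Integration by parts and Young's inequality give
\[
c_\e\cE_\e^\gamma(F_\e)\ge-\int u_\e\dv(v+w_\e)\,d\mu_0-\frac1{2c_\e}\int\|J^\e(v+w_\e)\|_{H^\gamma}^2\,d\mu_0 .
\]
Hence $\liminf c_\e\cE_\e^\gamma(F_\e)\ge-\int u\dv v\,d\mu_0-N^2/2$.

Let $\tilde q\to q$, then $\theta\to0$, and then $R\to\infty$. By \eqref{theta}, $N$ tends to $\|q\|_2=\|Jv\|_2$. Taking the supremum over $v$ and using \eqref{dual} with $\gamma=0$, we obtain $\liminf c_\e\cE_\e^\gamma(F_\e)\ge\cE^0(F)$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lm}\label{gauss}
Let $u:\R\to\R$ be measurable, with $|u|\le K_1$ and $|\int_\xi^{\xi+2\pi/a}u|\le K_2$ for every $\xi$. Let $g$ be the density of $N(\xi_0,v)$, where $v\ge1$. Then
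\[
\Big|\int ug\,d\xi\Big|\lesssim e^{-a^2v/2}K_1+K_2 .
\]
\end{lm}

\begin{proof}
Let $u_0$ be the periodic extension of the restriction of $u$ to $[\xi_0,\xi_0+2\pi/a)$. Its Fourier series gives
\[
\Big|\int u_0g\,d\xi\Big|\lesssim K_2+K_1\sum_{n\ne0}e^{-n^2a^2v/2}.
\]
The function $U(\xi)=\int_{\xi_0}^\xi(u-u_0)$ vanishes on the first period. It changes by at most $2K_2$ when $\xi$ is shifted by a period, so $|U(\xi)|\lesssim K_2(1+|\xi-\xi_0|)$. Hence $|\int(u-u_0)g|=|\int Ug'|\lesssim K_2$.
\end{proof}

\begin{lm}\label{kernel}
Let $0<\gamma<1$, $0\le\theta\le1$, and $\varrho(u)=e^{-r\omega_\theta(u)-su}$ with $r,s\ge0$. Then $\varrho(|p|^2)$ is the Fourier transform of a probability measure on $\R^2$. If $\theta>0$, this measure has moments of all orders, locally uniformly in $r$ and $s$. Uniformly in $\theta,r,s$,
\[
e^{a^2G[\varrho](y)}\lesssim(1+s+|y|^2)^{-a^2/4\pi}.
\]
If $a^2>4\pi$, then $\kappa_0(r)\lesssim(1+r)^{-(a^2/4\pi-1)/(1-\gamma)}$. In particular, $\kappa<\infty$ when $a^2>4\pi(2-\gamma)$.
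\end{lm}

\begin{proof}
The formula
\[
\omega_\theta(u)=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac u{u+\theta+x}\,x^{-\gamma}dx
\]
shows that $\omega_\theta$ is a Bernstein function vanishing at $0$. So $e^{-r\omega_\theta(u)}=\E e^{-u\Theta_r}$ for a subordinator $\Theta$, which gives the first assertion. For $\theta>0$ the function $\varrho(|p|^2)$ is smooth, which gives the moments.

Writing $|p|^{-2}$ as a time integral of heat kernels, we have
\[
G[e^{-su}](y)=\frac1{4\pi}\int_1^\infty\big(\mathbf 1_{\{x>1+s\}}e^{-|y|^2/4x}-1\big)\frac{dx}x=-\frac1{4\pi}\log(1+s+|y|^2)+O(1).
\]
Hence $G[\varrho](y)=-\frac1{4\pi}\E\log(1+s+\Theta_r+|y|^2)+O(1)$, and the first bound follows.

For $\theta=0$ the subordinator is $(1-\gamma)$-stable, so $\E\log\Theta_r=(1-\gamma)^{-1}\log r+C$. For $s=0$ we thus get
\[
e^{a^2G[\varrho](y)}\lesssim\big(1+r^{1/(1-\gamma)}+|y|^2\big)^{-a^2/4\pi}.
\]
Integration in $y$ gives the bound on $\kappa_0$.
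\end{proof}

\end{document}
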